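\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Why effort-maximizing teams are unstable:\\a proof by two chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Contestants who can regroup may reject the team structure that draws the most
effort from them. Chen and Wang (2026) find exact thresholds for the stability
and the effort optimality of equal, full teams, and show that the two regions
are disjoint when teams have more than two members. This note gives a shorter
proof of the complete result. Every profitable deviation lowers total effort,
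so both thresholds become bounds on sums of one function. With linear cost that
function is convex up to a truncation. A chord above it gives the stability
threshold, and a chord below it gives the optimality threshold. The same
reduction shortens the proof for quadratic cost and extends non-overlap to
every matched isoelastic cost.
\end{abstract}

\section{Introduction}

A designer who wants effort and contestants who want payoffs can disagree about
how teams should be formed. \citet{cw} prove that a coalition which rebuilds an
existing team gains exactly when total effort falls. In a linear benchmark they
then show that the partition into $M$ full teams of size $n$ is stable exactly
when an incentive parameter $q$ is at most $q_B$, that it maximizes effort
exactly when $q$ is at least $q_G$, and that $q_B<q_G$ for $n>2$. This note
reproves these results, their Theorems~1--4, together with the quadratic
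counterpart, their Proposition~1. I keep their numbering for these five
statements and assume none of their lemmas.

Six contestants in two teams of three show the idea. A deviation always creates
a third team, so the new sizes are $(3,2,1)$ or $(2,2,2)$. The uneven partition
generates less effort than the even one when $q>0$. It falls below the original
partition once $q$ passes $(\sqrt3-1)/2$, and stability ends there. The even
partition falls below only when $q$ passes $1/2$, and optimality starts there.
In general, stability is decided by the worst partition with $M+1$ teams and
optimality by the best.

Two observations shorten the proof. First, every block lowers effort, whatever
its size and number of sources. This removes the separate treatment of
one-source deviations. Second, if all teams are evaluated at the original effort
level, each threshold follows by adding up one linear inequality. There is then
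no need to locate an all-active region, follow changes in the active set, compare
successive team counts through a perspective function, or sign the coefficients
of the threshold polynomial. These steps occupy most of Appendix~C of
\citet{cw}. For quadratic cost, three elementary bounds on one weight function
replace their polynomial superadditivity estimate, supporting cubic, and integer
packing lemma.

\subsection{Related literature}

The model, the thresholds, and the extremal partitions are due to \citet{cw},
whose proof is the only earlier one I know. Several ingredients also come from
that paper. The loss test \eqref{eq:test} is the deficit duality they use for
quadratic cost; here it is applied to linear cost as well. They use the convexity
of the function $f$ below in their stability proof, and they obtain the
factorization \eqref{eq:factor}. Their Online Appendix works with truncated
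linear shares, merges all extractions but the largest, and uses the half-size
split as a comparison point.

Share functions for contests are developed by \citet{ch}; see also \citet{so}
for existence and uniqueness. Signing a change in an aggregate by evaluating
behavior at its old level is familiar from merger analysis \citep{fs,ns}, and
the decline of a player's profit in the aggregate is a basic tool in
\citet{aep}. The chord bounds are the usual secant and supporting-line
arguments for convex functions.

\section{Model}

\subsection{Teams and the continuation contest}

A team has a type $(k,P,a,c)$: its size, its prize, the value $a\in(0,P]$ of
winning to the member who acts for it, and an effort cost. The cost is convex
and continuously differentiable on $[0,\infty)$, with $c(0)=0$ and $c'(x)>0$ for
$x>0$. At least two teams choose efforts $x_j\ge0$. Team $j$ wins with
probability $p_j=x_j/X$, where $X=\sum_i x_i$; probabilities are equal if $X=0$.
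Its effort maximizes $a_jp_j-c_j(x_j)$. The acting member is drawn by lot, so
each member expects $(P_jp_j-c_j(x_j))/k_j$.

For $X>0$, the \emph{share} $p(X)$ of a type is zero if $a\le Xc'(0)$. Otherwise
it is the solution in $(0,1)$ of
\begin{equation}\label{eq:foc}
 a(1-p)=Xc'(pX).
\end{equation}

\begin{lemma}[Share functions]\label{lem:share}
The share is nondecreasing in $a$, nonincreasing in $X$, and strictly decreasing
in $X$ where positive. Every architecture $\pi$ has a unique pure equilibrium,
in which total effort $X(\pi)$ solves $\sum_jp_j(X)=1$ and the shares are the
winning probabilities. For every $Y>0$, the difference $X(\pi)-Y$ has the sign
of $\sum_jp_j(Y)-1$.
\end{lemma}

This is standard \citep{ch}. Appendix~\ref{app:general} includes the short
verification.

\subsection{Benchmarks, deviations, and design criteria}

There are $N=Mn$ contestants, with $M,n\ge2$, and no team may exceed size $n$.
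For $q\in[0,1]$ and $\rho\ge1$, the \emph{matched family} is
\begin{equation}\label{eq:family}
 c(x)=\frac{x^\rho}{\rho},\qquad P_k=k^\rho,\qquad a_k=k^{\rho-1}v_k,
 \qquad v_k=1+q(k-1).
\end{equation}
The linear benchmark is $\rho=1$ and the quadratic benchmark is $\rho=2$. Write
$p_k(X)$ for the share of a size-$k$ team. The \emph{target} $\pi_n$ has $M$
teams of size $n$. Its effort $X_0$ satisfies $p_n(X_0)=1/M$, that is,
$X_0^\rho=(M-1)M^{\rho-2}a_n$.

In a \emph{deviation}, at most $n$ contestants leave their teams and form one new
team, while those left behind stay together. Moving a whole team changes
nothing, and every other deviation from the target produces $M+1$ teams. A
deviation \emph{blocks} if all its members strictly gain in the new equilibrium.
The target is \emph{stable} if no deviation blocks, and \emph{optimal} if
$X(\pi)\le X_0$ for every feasible partition $\pi$. Partitions with the same
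team sizes are identified.

Two rivals of the target matter. The \emph{canonical replacement} takes one
member from one team and $n-1$ from another. The \emph{near-balanced partition}
has $M+1-r$ teams of size $d$ and $r$ teams of size $d+1$, where
$Mn=(M+1)d+r$ and $0\le r\le M$.

\section{Deviations and the effort ranking}

A \emph{clone deviation} recruits from teams of one type and forms a team of
that same type. The other teams, before and after, may have arbitrary types.

\begin{theorem}[Ranking reversal]\label{thm:clone}
Let a clone deviation lead from $\pi$ to $\pi'$, and suppose its source teams
exert positive effort in $\pi$. Then each deviator's gain has the sign of
$X(\pi)-X(\pi')$.
\end{theorem}

Positive effort is automatic under the assumption $c'(0)=0$ made by \citet{cw}.
It also holds at the target with linear cost, so one statement serves both
benchmarks. Their proof of this theorem is already short; the one in
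Appendix~\ref{app:general} uses a tangent inequality in place of implicit
differentiation. At the target, one direction extends to all deviations.

\begin{lemma}[Every block lowers effort]\label{lem:block}
Under \eqref{eq:family}, if a deviation from the target to $\pi'$ blocks, then
$X(\pi')<X_0$.
\end{lemma}

Only comparisons of total effort remain. Call $t=n-k$ the \emph{deficit} of a
size-$k$ team, and call $g(t)=1-Mp_{n-t}(X_0)$ its \emph{loss}, so that $g(0)=0$.
The deficits of a partition $\pi$ with $M+L$ teams add up to $Ln$, and
$M\sum_jp_{k_j}(X_0)=M+L-\sum_jg(t_j)$. Lemma~\ref{lem:share} gives the
\emph{loss test}
\begin{equation}\label{eq:test}
 \sgn\bigl(X(\pi)-X_0\bigr)=\sgn\Bigl(L-\sum_jg(t_j)\Bigr).
\end{equation}

A \emph{split} is a list of two or more positive integers with sum $n$. The
nonzero deficits of any partition with $M+1$ teams form a split. The canonical
replacement gives $(1,n-1)$. The near-balanced partition has $r$ deficits equal
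to $e$ and $M+1-r$ equal to $e+1$, where $e=n-d-1\in[0,n-2]$. Its split has
$\min\{n,M+1\}$ parts.

\section{Exact thresholds and their separation}

\subsection{Two chords in the linear benchmark}

Let $\rho=1$. Then $p_k(X)=\max\{0,1-X/v_k\}$, and hence
\begin{equation}\label{eq:f}
 g(t)=\min\{1,f(t)\},\qquad
 f(t)=(M-1)\Bigl(\frac{v_n}{v_{n-t}}-1\Bigr)=\frac{(M-1)qt}{1+q(n-1-t)}.
\end{equation}
For $q>0$, the function $f$ is increasing and strictly convex on $[0,n-1]$, with
$f(0)=0$. Its totals on the canonical and near-balanced splits are
\[
 B=f(1)+f(n-1),\qquad \Gamma=rf(e)+(M+1-r)f(e+1).
\]

\begin{lemma}[Two chords]\label{lem:chords}
\textup{(a)} Every split satisfies $\sum_if(t_i)\le B$. The inequality is strict
if $q>0$ and there are at least three parts.

\textup{(b)} If $L\ge1$ and $M+L$ integers $t_j\in[0,n-1]$ have sum at least
$Ln$, then $\sum_jf(t_j)\ge L\Gamma$.
\end{lemma}

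The chord through $1$ and $n-1$ lies above $f$ at every part of a split. The
chord through $e$ and $e+1$, once extended, lies below $f$ at every integer.
Appendix~\ref{app:linear} adds up these two bounds.

For $1\le t\le n-1$, the value $f(t)$ rises continuously and strictly with $q$,
from $0$ at $q=0$ to $(M-1)t/(n-t)>t/n$ at $q=1$. Therefore $B$ and $\Gamma$
each cross one exactly once, at points $q_B$ and $q_G$ in $(0,1)$. These are the
thresholds of \citet{cw}, because clearing denominators yields their defining
polynomials:
\begin{align*}
 v_{n-1}(B-1)&=(M-1)(n-1)(n-2)q^2+[n(M-2)+2]q-1,\\
 v_dv_{d+1}(1-\Gamma)&=M^2v_dv_{d+1}-(M-1)v_n\bigl[(M+1-r)v_{d+1}+rv_d\bigr].
\end{align*}

\subsection{Stability, optimality, and non-overlap}

\begin{theorem}[Linear stability threshold]\label{thm:stable}
For $\rho=1$, the target is stable if and only if $q\le q_B$. The canonical
replacement leaves its members indifferent at $q_B$ and blocks at every larger
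$q$.
\end{theorem}

\begin{theorem}[Linear optimality threshold]\label{thm:optimal}
For $\rho=1$, the target is optimal if and only if $q\ge q_G$. The near-balanced
partition beats it below $q_G$ and ties it at $q_G$. Above $q_G$, every other
partition generates strictly less effort than the target.
\end{theorem}

\begin{theorem}[Linear non-overlap]\label{thm:gap}
If $n=2$, then $q_B=q_G=1/[2(M-1)]$. If $n>2$, then $q_B<q_G$. Thus for $\rho=1$
a stable target is never the unique optimum, and for $n>2$ it is not an optimum
at all.
\end{theorem}

The upper chord shows that no deviation lowers effort before the canonical one
does. The lower chord shows that a target which beats the near-balanced
partition beats all others. The gap arises because the near-balanced split has
at least three parts when $n>2$.

\subsection{The quadratic benchmark}

\begin{proposition}[Quadratic thresholds]\label{prop:quad}
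For $\rho=2$, there are thresholds $q_B^{(2)},q_G^{(2)}\in(0,1)$ for which all
conclusions of Theorems~\ref{thm:stable}--\ref{thm:gap} hold.
\end{proposition}

The loss need no longer be convex, and the lower chord can fail for very small
teams. Appendix~\ref{app:quad} uses the chord when the $M+1$ largest teams are
all big enough. Otherwise it matches each member of a small team with a vacancy
in one of the $M$ largest.

\section{Non-overlap beyond the benchmarks}

The conflict itself can be established without finding either threshold.

\begin{proposition}[Non-overlap at every curvature]\label{prop:all}
Under \eqref{eq:family} with any $\rho\ge1$ and $n>2$, there is no $q\in[0,1]$
at which the target is both stable and optimal.
\end{proposition}

At effort $X_0$, a team that is not full has a share above its population share
exactly when its deficit is below a cutoff, and this cutoff does not depend on
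$\rho$. Stability against a half-and-half replacement forces the cutoff up to
about $n/2$. Dividing the deficit among three teams then raises effort.
Appendix~\ref{app:all} gives the proof. It does not identify the exact
thresholds for $\rho\notin\{1,2\}$.

\appendix
\part*{Appendices}

\section{Proofs for shares and deviations}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
The expression $a(1-p)-Xc'(pX)$ is continuous, strictly decreasing in $p$,
negative at $p=1$, nondecreasing in $a$, and strictly decreasing in $X$ when
$p>0$. For fixed $p\in(0,1)$ it is positive for small $X$ and negative for large
$X$. So the share is well defined, continuous, and monotone as stated, with
limits $1$ as $X\to0$ and $0$ as $X\to\infty$. The sum of the shares therefore
crosses one exactly once, from above. No profile with fewer than two positive
efforts is an equilibrium. At any other profile each objective is concave, and
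its first-order condition is $x_j=Xp_j(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clone}]
Equal totals give equal shares and payoffs. Otherwise call the two totals $Y<Z$,
and let $y$ and $z$ be the shares of the cloned type at $Y$ and $Z$. Since
$Y\le X(\pi)$, we have $y>0$, and so $y>z$. Convexity and \eqref{eq:foc} give
\[
 c(yY)-c(zZ)\le c(yY)-c(zY)\le(y-z)Yc'(yY)=(y-z)a(1-y)<(y-z)P.
\]
Thus $Py-c(yY)>Pz-c(zZ)$: the smaller total pays strictly more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By \eqref{eq:foc}, a size-$s$ team that wins with probability $p$ spends
$a_sp(1-p)/\rho$; this is also true if $p=0$. Each member receives
\[
 s^{\rho-1}p\Bigl[1-\frac{v_s}{s}\cdot\frac{1-p}{\rho}\Bigr].
\]
This is nondecreasing in $p$ and in $s$, because $v_s/s=q+(1-q)/s$ is at most
one and nonincreasing. If $X(\pi')\ge X_0$, the new team has $s\le n$ and
$p\le p_s(X_0)\le p_n(X_0)=1/M$, so its members do not gain.
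\end{proof}

\section{Proofs for the linear benchmark}\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:chords}]
If $q=0$, then $f=0$ and both claims are trivial. Let $q>0$.

(a) For $n=2$ the only split is $(1,1)$. For $n>2$, let $\beta t-\alpha$ be the
line that meets $f$ at $1$ and $n-1$. It lies weakly above $f$ between these
points and strictly below $f$ at $0$, so $\alpha>0$. A split with $m\ge2$ parts
satisfies
\[
 \sum_if(t_i)\le\beta n-m\alpha=B-(m-2)\alpha.
\]

(b) Now let $\beta t-\alpha$ meet $f$ at $e$ and $e+1$. Then $\beta>0$ and
$\Gamma=\beta n-(M+1)\alpha$. This line lies weakly below $f$ at every integer
in $[0,n-1]$, and $t=0$ gives $\alpha\ge0$. Hence
\[
 \sum_jf(t_j)\ge\beta Ln-(M+L)\alpha=L\Gamma+M(L-1)\alpha\ge L\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $q\le q_B$, every split has $\sum g\le\sum f\le B\le1$. By \eqref{eq:test} no
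deviation lowers effort, and by Lemma~\ref{lem:block} none blocks. The canonical
loss is $\min\{1,f(1)\}+\min\{1,f(n-1)\}$. It equals one at $q_B$. For $q>q_B$
it exceeds one, since either it equals $B$, or one term is $1$ and the other is
positive. Now \eqref{eq:test} and Theorem~\ref{thm:clone} give indifference at
$q_B$ and a block above it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If $q\le q_G$, then $\Gamma\le1$, so no truncation occurs and the near-balanced
partition has total loss $\Gamma$. By \eqref{eq:test} it beats the target below
$q_G$ and ties at $q_G$.

Let $q\ge q_G$ and $\pi\ne\pi_n$. Number the teams with a positive share at
$X_0$ as $1,\dots,m$, so that
\[
 M\sum_jp_{k_j}(X_0)=m-\sum_{j=1}^mf(t_j).
\]
If $m\le M$, this is less than $M$, since equality would require $M$ full teams.
If $m=M+L$ with $L\ge1$, these teams have at most $Mn$ members, so their deficits
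add up to at least $Ln$. Lemma~\ref{lem:chords}(b) then bounds the expression by
$M+L(1-\Gamma)$. By Lemma~\ref{lem:share}, $X(\pi)\le X_0$, strictly if $q>q_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $n=2$, then $B=\Gamma=2(M-1)q$. If $n>2$, the near-balanced split has at
least three parts. Lemma~\ref{lem:chords}(a) gives $\Gamma<B=1$ at $q_B$, so
$q_B<q_G$. The last claim follows from Theorems~\ref{thm:stable}
and~\ref{thm:optimal}.
\end{proof}

\section{Proof for the quadratic benchmark}\label{app:quad}

This appendix proves Proposition~\ref{prop:quad}. For $q>0$, put
\begin{equation}\label{eq:hb}
 h(t)=ng(t)-t,\qquad b=\frac{v_n}{q}-(N-n).
\end{equation}
By \eqref{eq:test}, $X_0-X(\pi)$ has the sign of $\sum_jh(t_j)$.

\subsection{Weights and thresholds}

Let $\rho=2$, $\lambda=X_0^2=(M-1)nv_n$, and $k=n-t$. From
$p_k(X_0)=a_k/(a_k+\lambda)$ and $a_n-a_k=t(v_n+qk)$ we obtain
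\begin{equation}\label{eq:factor}
 g(t)=\frac{(M-1)t(v_n+qk)}{a_k+\lambda},\qquad
 h(t)=w(t)(t-b),\qquad w(t)=\frac{qt(n-t)}{a_{n-t}+\lambda}.
\end{equation}
With $\kappa=q/(Mv_n)$, the weight $w$ has three properties.
\begin{itemize}
\item[(W1)] If $0\le t\le t'\le n-t$, then $w(t)\le w(t')$. The numerator weakly
rises and the denominator weakly falls.
\item[(W2)] For $0<t<n$, the ratio $w(t)/t$ is nonincreasing and at most
$\kappa$. It equals $q/(v_k+\lambda/k)$, and this denominator has derivative
$q-\lambda/k^2\le0$ for $0<k\le n$ and value $Mv_n$ at $k=n$.
\item[(W3)] If $1\le k\le n/(M+1)$, then $w(n-k)\ge\kappa k$. Indeed,
$a_k+\lambda\le v_n[k+(M-1)n]\le Mv_n(n-k)$.
\end{itemize}

For $1\le t\le n-1$, the ratio $a_{n-t}/a_n$ falls strictly with $q$, so $g(t)$
rises strictly and continuously on $0\le q\le1$. Also $h(t)<0$ for small $q$,
where $b>n$, and $h(t)>0$ at $q=1$, where $b\le0$. The total loss of each split
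therefore crosses one exactly once, inside $(0,1)$. Define $q_B^{(2)}$ and
$q_G^{(2)}$ as the crossings of the canonical and near-balanced splits.

\subsection{Stability and separation}

Set $q=q_B^{(2)}$. We show that every split has loss at most one, and loss below
one if it has three or more parts.

For a split $(t,k)$, the sum $g(t)+g(k)$ compares with one as does
\begin{equation}\label{eq:odds}
 \frac{g(t)}{1-g(t)}\cdot\frac{g(k)}{1-g(k)}
 =\Bigl(\frac{M-1}{M}\Bigr)^2\frac{(v_n+qk)(v_n+qt)}{v_tv_k}
 =\Bigl(\frac{M-1}{M}\Bigr)^2\Bigl(1+\frac{2qnv_n}{v_tv_k}\Bigr).
\end{equation}
Since $v_tv_k=v_n^2-qnv_n+q^2tk$, this is largest for the canonical split, where
it equals one. Thus $h(t)+h(k)\le0$.

Now take a split with at least three parts. The equation $h(1)+h(n-1)=0$ makes
$b$ the $w$-weighted mean of $1$ and $n-1$, so $b\ge n/2$ by (W1). If no part
exceeds $n/2$, every $h(t_i)$ is nonpositive and at least one is negative.
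Otherwise one part is $n-k$ with $k<n/2$, and the other parts are smaller than
$k$ and have sum $k$. By (W2), $h(t)/t=-(b-t)w(t)/t$ is strictly increasing on
$[1,k]$. Hence $\sum_ih(t_i)<h(n-k)+h(k)\le0$, as claimed.

Because losses rise with $q$, \eqref{eq:test} and Lemma~\ref{lem:block} give
stability for $q\le q_B^{(2)}$. By Theorem~\ref{thm:clone}, the canonical
replacement is indifferent at $q_B^{(2)}$ and blocks above it. If $n>2$, the
near-balanced split has at least three parts, so its loss is below one at
$q_B^{(2)}$ and $q_B^{(2)}<q_G^{(2)}$. If $n=2$, the two splits coincide, and
\eqref{eq:odds} equals $[(M-1)(1+2q)/M]^2$. Both thresholds are then
$1/[2(M-1)]$.

\subsection{Optimality}

The near-balanced partition beats the target below $q_G^{(2)}$ and ties at
$q_G^{(2)}$. The total loss of every $\pi\ne\pi_n$ rises strictly with $q$. It
therefore suffices to prove $\sum_jh(t_j)\ge0$ for such $\pi$ at $q=q_G^{(2)}$.
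At this value,
\begin{equation}\label{eq:tie}
 rh(e)+(M+1-r)h(e+1)=0,
\end{equation}
so $e\le b\le e+1$. Note also that $n>(M+1)e\ge3e$.

Order the deficits of $\pi$ as $t_1\le t_2\le\cdots$. There are at least $M+1$
teams, and the first $M+1$ have at most $Mn$ members, so
$t_1+\dots+t_{M+1}\ge n$. Hence $t_j\ge e+1$ and $h(t_j)\ge0$ for all $j>M$.

\emph{Case 1: $t_{M+1}\le n-e-1$.} Let $\ell$ be the line that meets $h$ at $e$
and $e+1$. Its slope $(b-e)w(e)+(e+1-b)w(e+1)$ lies in $[w(e),w(e+1)]$. By (W1),
\begin{align*}
 h(t)&\ge w(e)(t-b)\ge\ell(t) &&\text{for }0\le t\le e,\\
 h(t)&\ge w(e+1)(t-b)\ge\ell(t) &&\text{for }e+1\le t\le n-e-1.
\end{align*}
The line $\ell$ is nondecreasing, and it vanishes at $n/(M+1)$ by
\eqref{eq:tie}. Therefore $\sum_jh(t_j)\ge\sum_{j\le M+1}\ell(t_j)\ge0$.

\emph{Case 2: $t_{M+1}\ge n-e$.} For $j>M$ we have $k_j\le e$ and
$t_j-b\ge n-2e-1\ge e$, so (W3) gives $h(t_j)\ge\kappa ek_j$. For $j\le M$,
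either $t_j=0$ or $t_j-b\ge-e$, so (W2) gives $h(t_j)\ge-\kappa et_j$. These
bounds add up to zero, because $\sum_{j>M}k_j=\sum_{j\le M}t_j$. \qed

\section{Proof for general curvature}\label{app:all}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Define $h$ and $b$ by \eqref{eq:hb}, with $b=\infty$ if $q=0$. For
$1\le t\le n-1$ and $k=n-t$, we have $h(t)=k-Np_k(X_0)$. At $X=X_0$ and $p=k/N$,
the right side of \eqref{eq:foc} minus the left side is
\[
 \frac{k^{\rho-1}}{N}\bigl[(N-n)v_n-(N-k)v_k\bigr]
 =\frac{k^{\rho-1}t}{N}\bigl[q(N-n+t)-v_n\bigr].
\]
This difference has the sign of $k/N-p_k(X_0)$, so $h(t)$ has the sign of $t-b$.

Suppose the target is stable, and let $m=\lfloor n/2\rfloor$. The clone that
takes $m$ members from one team and $n-m$ from another does not block. By
Theorem~\ref{thm:clone} and \eqref{eq:test}, $h(m)+h(n-m)\le0$. This forces
$b\ge m$, and also $b>1$ because $n-m\ge2$. All parts of the split
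$(1,m,n-m-1)$ lie in $[1,m]$, so $h$ is nonpositive on each and negative on the
first. The partition with these three deficits and $M-2$ full teams therefore
generates more effort than the target.
\end{proof}

\end{document}
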